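\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Wc}{\mathcal W}
\newcommand{\af}{\mathfrak a}
\newcommand{\jb}{\bar\jmath}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{assumption}[thm]{Assumption}
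\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Carnot efficiency and heat leaks]{Carnot efficiency and heat leaks in the B\"uttiker--Landauer engine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine whether a Langevin particle moving between a hot region and a cold region can turn heat into work with an efficiency close to Carnot's.

This system is the B\"uttiker--Landauer engine. Hondou and Sekimoto predicted that the heat carried by kinetic energy makes the Carnot efficiency unattainable. We prove this in dimension one, with a gap which is uniform over all masses, potentials, loads and hot regions. In every higher dimension, we show that there is no such gap.

We also prove that the heat leak of a fixed engine diverges like the inverse square root of the mass. The coefficient is a weighted perimeter of the hot region. Along one-dimensional trajectories, it is a local time.
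\end{abstract}

\maketitle
\hrule
\tableofcontents
\hrule

\section{Introduction and motivations}

Consider a particle of mass $m>0$ on a flat torus $\T$ of dimension $d$, which moves according to
\begin{equation}\label{eq:langevin}
 m\,\ddot q_t=F(q_t)-\dot q_t+\sqrt{2T(q_t)}\,\dot W_t .
\end{equation}
Here $W$ is a standard Brownian motion, $F$ is a force field and $T$ is the temperature of the surrounding bath. The friction coefficient and Boltzmann's constant are equal to one. We are interested in the exchanges of heat and work in the steady state, in particular when $T$ is discontinuous.

\medskip

{\bf The example of an engine with two baths:} Let $T=T_h$ on a hot region $H$ and $T=T_c<T_h$ elsewhere. Let $F=-\nabla U-\ell$, where $U$ is a periodic potential and $\ell$ is a constant load. B\"uttiker \cite{B87} and Landauer \cite{L88} observed that such a system carries a current, because the particle climbs slopes more easily where the bath is hot. The current can lift the load. One obtains an autonomous heat engine, which takes heat from the hot bath at a rate $\Qc$ and delivers a power $\Wc$. By the second law, its efficiency satisfies
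\[
 \eta:=\frac{\Wc}{\Qc}\le\eta_C:=1-\frac{T_c}{T_h}.
\]

\medskip

{\bf The problem:} Computations in the overdamped regime indicate that $\eta$ can approach $\eta_C$ \cite{MS00,AB04}. However, a particle which crosses the boundary of $H$ brings its kinetic energy into a bath at the wrong temperature. Der\'enyi and Astumian \cite{DA99} pointed out that this heat flow is irreversible, and proposed to reduce it with additional gates. A related leak had been found in Feynman's ratchet \cite{PE96}. From a formal asymptotic analysis of \eqref{eq:langevin} in dimension one, Hondou and Sekimoto \cite{HS00} concluded that the Carnot efficiency is unattainable. These heuristics predict a leak of order $m^{-1/2}$ as $m\to0$. The simulations of Benjamin and Kawai \cite{BK08} support both conclusions. See \cite[Section 10.1]{BCSW17} for a review.

To our knowledge, neither conclusion has been proved. Moreover, asymptotics for a given potential cannot exclude a better design, and optimized potentials do become singular \cite{BSS09}. The general trade-off of Shiraishi, Saito and Tasaki \cite{SST16} bounds the \emph{square} of the heat current by a multiple of the entropy production. It excludes the Carnot efficiency at positive power, but gives no gap when the power may tend to zero.

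The small mass limit is understood for smooth temperatures. There the entropy production has a finite limit, which exceeds the overdamped value. This ``entropy anomaly'' was discovered by Celani, Bo, Eichhorn and Aurell \cite{CBEA12} and derived rigorously by Birrell \cite{B18}. It involves $|\nabla T|^2$, so it has no meaning for two baths.

\begin{question}
\
\begin{itemize}
\item Is $\eta$ bounded away from $\eta_C$, uniformly over all masses, potentials, loads and hot regions?
\item Is the leak of order $m^{-1/2}$? What is its limit after normalization, and how does it relate to the anomaly of smooth temperatures?
\end{itemize}
\end{question}

{\bf The results:} The answer to the first question depends on the dimension (Theorem \ref{thm:main}). For $d=1$, the power is at most a constant times the entropy production, and the constant depends only on $T_c$ and $T_h$. This gives a uniform gap. For $d\ge2$, we construct engines whose efficiency tends to $\eta_C$, at any given mass.

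The second question is answered in Section \ref{sec:small}. We give matching upper and lower bounds on the entropy production for every measurable temperature field, in every dimension. The anomaly is finite exactly when $T\in H^1$. For two baths, $\sqrt m\,\Qc$ converges to a weighted perimeter of $H$. On the circle, the entropy released along a trajectory, multiplied by $\sqrt m$, converges to a combination of local times at the junctions.

\section{Setting and main statement}

\subsection{Steady states, heat and work}

\begin{assumption}
We fix $0<T_c<T_h$. The torus is $\T=\prod_{i=1}^d\R/L_i\Z$, the map $T:\T\to[T_c,T_h]$ is Borel, and $F:\T\to\R^d$ is Borel and bounded. We speak of an \emph{engine} when $T=T_h$ on a Borel set $H$, $T=T_c$ outside $H$, and $F=-\nabla U-\ell$ with $U:\T\to\R$ Lipschitz and $\ell\in\R^d$.
\end{assumption}

Put $\eps=\sqrt m$ and $v=\eps\dot q$. Then \eqref{eq:langevin} reads
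\begin{equation}\label{eq:sde}
 \dd q=\eps^{-1}v\dd t,\qquad
 \dd v=\big(\eps^{-1}F(q)-\eps^{-2}v\big)\dd t+\eps^{-1}\sqrt{2T(q)}\dd W .
\end{equation}
A \emph{steady state} is a probability density $f$ on $\T\times\R^d$, with $f,\nabla_vf\in L^2_{\rm loc}$, such that
\begin{equation}\label{eq:kramers}
 \eps\,(v\cdot\nabla_qf+F\cdot\nabla_vf)=\nabla_v\cdot J,\qquad J:=T\nabla_vf+vf,
\end{equation}
in the sense of distributions. We show in Proposition \ref{prop:unique} that it exists, is unique, and is continuous, positive and rapidly decreasing in $v$.

Following Sekimoto \cite{S97}, the heat received by the particle is
\begin{equation}\label{eq:heat}
 \dd Q_t:=\dd\big(\tfrac12|v|^2\big)-F\cdot\dd q
 =\eps^{-2}\big(d\,T-|v|^2\big)\dd t+\eps^{-1}\sqrt{2T}\,v\cdot\dd W .
\end{equation}
Write $\langle\phi\rangle(q)=\int\phi\,f(q,v)\dd v$. The densities of particles, of particle current, of kinetic energy current and of received heat are
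\[
 \rho=\langle1\rangle,\qquad j=\frac{\langle v\rangle}{\eps},\qquad
 k=\frac{\langle v|v|^2\rangle}{2\eps},\qquad \af=\frac{\langle d\,T-|v|^2\rangle}{\eps^2}.
\]
Integrating \eqref{eq:kramers} against $1$ and $|v|^2$ gives
\begin{equation}\label{eq:balance}
 \dv j=0,\qquad \dv k=F\cdot j+\af .
\end{equation}
The power, the entropy production and the heat input of an engine are
\[
 \Wc=-\int_\T F\cdot j=\int_\T\af,\qquad \sigma=-\int_\T\frac{\af}{T},\qquad \Qc=\int_H\af .
\]
We shall see in \eqref{eq:fisher} that $\sigma\ge0$. For an engine, the definitions give
\begin{equation}\label{eq:second}
 \eta_C\,\Qc=\Wc+T_c\,\sigma .
\end{equation}

\subsection{Main result}

\begin{thm}[Main Theorem]\label{thm:main}
\
\begin{enumerate}
\item[(i)] Let $d=1$. There is a constant $C$, depending only on $T_c$ and $T_h$, such that every engine satisfies $|\Wc|\le C\sigma$. Consequently, whenever $\Wc>0$,
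\[
 \eta\le\frac{C}{C+T_c}\,\eta_C<\eta_C .
\]
\item[(ii)] Let $d\ge2$ and $m>0$. The supremum of $\eta$ over all engines of mass $m$ with $\Wc>0$ is equal to $\eta_C$.
\end{enumerate}
\end{thm}

\begin{rmk}[The role of the dimension]
Here is a heuristic picture. Each crossing of a junction wastes an energy of order $T_h-T_c$. To make this negligible, the particle must climb a height $E\gg T_h$ in the hot region. In dimension one, the lower junction is then crossed about $e^{E/T_h}$ times more often than the upper one, and the waste is large again. In dimension two, the Boltzmann factor can be compensated by making the upper junction $e^{E/T_h}$ times wider.
\end{rmk}

\subsection{Further remarks}
The constant in (i) does not depend on the mass, on the length of the circle, on $H$, or on the size of $F$. A position-dependent friction $\gamma$, bounded above and below, is also covered. Indeed, the change of scale $x=m^{-1/2}\int_0^q\gamma$ turns the stationary equation into \eqref{eq:kramers} with $\eps=1$ and force $\sqrt m\,F/\gamma$, and it multiplies $\Wc$, $\Qc$ and $\sigma$ by a common factor.

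We do not determine the optimal gap. The proof of (i) uses that $T$ omits the values between $T_c$ and $T_h$, and we claim no gap for graded profiles. In (ii), the torus is part of the design: it grows, while the forces stay bounded.

\section{A change of clock and its consequences}\label{sec:clock}

Let $\theta(x)=T(\eps x)$ and $\Phi(x)=\eps F(\eps x)$. The function $g(x,v)=f(\eps x,v)$ solves
\begin{equation}\label{eq:micro}
 \Ac^*g=0,\qquad \Ac:=v\cdot\nabla_x+(\Phi-v)\cdot\nabla_v+\theta\Delta_v .
\end{equation}
This rescaling reduces any engine to an engine of mass one, and it multiplies $\Wc$, $\Qc$ and $\sigma$ by a common factor.

In this section we study \eqref{eq:micro} on $\R^d\times\R^d$, for Borel coefficients with $T_c\le\theta\le T_h$ and $|\Phi|\le\Lambda$. A \emph{solution} always satisfies $g,\nabla_vg\in L^2_{\rm loc}$. It is \emph{tempered} if $e^{n|v|}g$ is bounded for every $n$. Constants depend only on $d,T_c,T_h,\Lambda$ and on their subscripts. We write $[v]=(1+|v|^2)^{1/2}$.

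\subsection{Local properties}
We use the following result of Golse, Imbert, Mouhot and Vasseur \cite[Theorems 3 and 4]{GIMV19}. Let $u\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$ solve
\[
 \partial_tu+v\cdot\nabla_xu=\nabla_v\cdot(A\nabla_vu)+B\cdot\nabla_vu\quad\text{in }(-1,0]\times B_1\times B_1,
\]
where $A$ and $B$ are measurable and bounded, and $A$ is uniformly elliptic. Then $u$ has a H\"older norm at most $C\|u\|_{L^2}$ on smaller cylinders. If $u\ge0$, then $u(-t_0,z)\le Cu(0,z')$ for all $z,z'\in B_{r_0^3}\times B_{r_0}$. Here $t_0,r_0\in(0,1)$, and the constants depend on $A$ and $B$ only through their bounds.

If $g$ solves \eqref{eq:micro} and $r\le1/(1+|v_0|)$, this applies, with $|B|\le1+\Lambda$, to
\[
 u(t,x,v)=e^{-d\,r^2t}g(x_0+r^2tv_0+r^3x,\ v_0+rv).
\]
So solutions are continuous. Put $N_r(x,v)=B(x,r_0^3r^3)\times B(v,r_0r)$. For $g\ge0$ we obtain
\begin{equation}\label{eq:harnack}
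 g(z)\le Cg(z')\qquad\text{for } z\in N_r(x_0-t_0r^2v_0,v_0),\quad z'\in N_r(x_0,v_0).
\end{equation}

\begin{lemma}
Every solution $g\ge0$ satisfies
\begin{align}
 g(x,v)&\le C(1+|v|)^{4d}\int_{B(x,2)\times B(v,1)}g,\label{eq:mean}\\
 g(x,v)&\le C_M\,g(x',v')\qquad\text{if }|x-x'|,|v|,|v'|\le M.\label{eq:chain}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:mean}, take $v_0=v$, $r=1/(1+|v|)$ and $x_0=x+t_0r^2v$ in \eqref{eq:harnack}, and average over $z'$. For \eqref{eq:chain}, let $\xi$ be the cubic curve such that $(\xi,\dot\xi)$ goes from $(x,v)$ at time $0$ to $(x',v')$ at time $1$. Choose $r$ with $t_0r^2=1/N$. Then
\[
 \xi(t-\tfrac1N)=\xi(t)-t_0r^2\dot\xi(t)+O_M(r^4),\qquad \dot\xi(t-\tfrac1N)=\dot\xi(t)+O_M(r^2).
\]
For a large integer $N=N(M)$, we can therefore apply \eqref{eq:harnack} $N$ times along the curve.
\end{proof}

For a solution $g$ and a function $\Upsilon$ which is $C^2$ on a neighborhood of its range, we have the chain rule
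\begin{equation}\label{eq:renorm}
 \Ac^*\Upsilon(g)=\theta\,\Upsilon''(g)|\nabla_vg|^2+d\,\big(\Upsilon(g)-g\Upsilon'(g)\big).
\end{equation}
It is justified by mollifying in $x$ only, which commutes with $v\cdot\nabla_x$. We record two consequences.
\begin{itemize}
\item Convex approximations of $\Upsilon(s)=s^\pm$ give $\Ac^*g^\pm\ge0$.
\item The choice $\Upsilon(s)=s^2$ bounds $\nabla_vg$ locally in $L^2$. Together with the H\"older estimate, this gives \emph{compactness}: if a sequence of solutions is locally bounded and the coefficients converge in $L^1_{\rm loc}$, then a subsequence converges locally uniformly to a solution of the limiting equation.
\end{itemize}

\subsection{The time change}
Under the dynamics generated by $\Ac$, the variable $y=x+v$ satisfies
\[
 \dd y=\Phi(x)\dd t+\sqrt{2\theta(x)}\dd W .
\]
The noise is isotropic. As in the Dambis--Dubins--Schwarz Theorem, the clock $\int\theta(x)\dd t$ turns $y$ into a Brownian motion with a bounded drift, however rough $\theta$ is. The stationary density of $y$ in this clock is the \emph{pressure}
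\[
 P(y):=\int\theta(y-v)\,g(y-v,v)\dd v .
\]
We need this observation in analytic form. Let $g\ge0$ be a non-zero tempered solution. Then $g>0$ by \eqref{eq:chain}, and $P$ is positive, bounded and continuous. In the variables $(y,v)$,
\begin{equation}\label{eq:Ayv}
 \Ac=\theta\,(\nabla_y+\nabla_v)^2+\Phi\cdot(\nabla_y+\nabla_v)-v\cdot\nabla_v .
\end{equation}
Testing \eqref{eq:micro} against functions of $y$ gives
\begin{equation}\label{eq:pressure}
 \Delta P=\dv(bP),\qquad b(y):=\frac1{P(y)}\int\Phi(y-v)\,g(y-v,v)\dd v,\qquad |b|\le\frac{\sup|\Phi|}{T_c}.
\end{equation}
In particular $P\in H^1_{\rm loc}$. By the elliptic Harnack inequality \cite[Theorem 8.20]{GT01}, there is a constant $\lambda_0$ such that
\begin{equation}\label{eq:Pharnack}
 P(y)\le Ce^{\lambda_0|y-y'|}P(y').
\end{equation}
The pressure controls the whole solution.

\begin{proposition}\label{prop:bounds}
For every tempered solution $g\ge0$ and all $n,M\ge1$,
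\begin{align}
 g(x,v)+g(x-v,v)&\le C_nP(x)e^{-n|v|},\label{eq:upper}\\
 g(x,v)&\ge P(x)/C_M\qquad\text{if }|v|\le M.\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
Let $\phi=\exp\big(n[v]-(\lambda_0+1)[y-x_0]\big)$. By \eqref{eq:Ayv}, we have $\Ac\phi\le(C_n-n|v|^2/[v])\phi$. Hence there is $M_n$ such that
\begin{equation}\label{eq:lyap}
 \Ac\phi\le-\phi+C_n\one_{\{|v|\le M_n\}}e^{-(\lambda_0+1)|y-x_0|}.
\end{equation}
Since $g$ is tempered, $\int g\,\Ac\phi=0$. By \eqref{eq:Pharnack},
\[
 \int\phi g\le C_n\int e^{-(\lambda_0+1)|y-x_0|}P(y)\dd y\le C_nP(x_0).
\]
For $|x-x_0|\le2$ we have $\phi\ge C^{-1}e^{(n-\lambda_0-1)|v|}$. As $n$ is arbitrary, \eqref{eq:mean} gives $g(x_0,v)\le C_nP(x_0)e^{-n|v|}$. With \eqref{eq:Pharnack}, this proves \eqref{eq:upper}.

By \eqref{eq:upper}, there is a constant $M_0$ such that the velocities $|v|>M_0$ contribute at most half of $P(x)$. So $g(x-v,v)\ge P(x)/C$ for some $|v|\le M_0$. Now \eqref{eq:lower} follows from \eqref{eq:chain}.
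\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:unique}
\
\begin{enumerate}
\item[(a)] If the position lies on a torus, or on the product of $\R$ and a torus, then any two positive solutions with $\int(1+|v|)g<\infty$ are proportional.
\item[(b)] The steady state exists, is unique and is tempered. On a fixed torus and at a fixed mass, suppose that $(T_i,F_i)\to(T,F)$ almost everywhere, with $F_i$ uniformly bounded. Then $e^{n|v|}(f_i-f)\to0$ uniformly, for every $n$.
\item[(c)] On $\R^d\times\R^d$, if $\Phi=0$, then any two positive tempered solutions are proportional.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $\mu$ so that $w=g_1-\mu g_2$ vanishes at some point. Testing against cutoff functions shows that the non-negative measures $\Ac^*w^\pm$ have total mass zero. So $w^+$ and $w^-$ are non-negative solutions which vanish at a point. By \eqref{eq:chain}, they vanish everywhere.

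(b) We may take $m=1$. The function $\phi=e^{n[v]}$ satisfies $\Ac\phi\le C_n-\phi$. Let $\Upsilon$ be smooth, concave and eventually constant, with $0\le\Upsilon'\le1$. For a steady state $f$,
\[
 0=\int f\,\Ac\Upsilon(\phi)\le C_n-\int\Upsilon'(\phi)\,\phi f .
\]
Letting $\Upsilon'\uparrow1$ and using \eqref{eq:mean}, we see that $f$ is tempered. Uniqueness follows from (a).

For smooth coefficients, the Lyapunov function $\phi$ gives an invariant probability measure, which has a smooth density by H\"ormander's Theorem. Since $\int_\T P\le T_h$, the bounds \eqref{eq:Pharnack} and \eqref{eq:upper} control $e^{n|v|}f$ uniformly in the coefficients, on a fixed torus. Compactness then gives existence in general. Together with uniqueness, it gives the stated continuity.

(c) By \eqref{eq:pressure}, the pressure of a positive tempered solution is bounded and harmonic, hence constant. Take $\phi$ and $M_1$ from \eqref{eq:lyap} with $n=1$. Let $\mu$ be the infimum of $g_1/g_2$ on $\{|v|\le M_1\}$, and let $w=g_1-\mu g_2$. Then $w^-$ vanishes on that set, so
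\[
 0\le\int w^-\Ac\phi\le-\int w^-\phi .
\]
Hence $w\ge0$. Since $g_2$ is bounded, the infimum of $w$ on $\{|v|\le M_1\}$ is zero. By \eqref{eq:lower}, the constant pressure of $w$ is zero, and so $w=0$.
\end{proof}

Finally, we integrate \eqref{eq:renorm} with $\Upsilon(s)=s\log s$, using cutoffs in $v$. This gives $\iint T|\nabla_vf|^2/f=d$ for the steady state. Expanding the square, we recover the classical formula
\begin{equation}\label{eq:fisher}
 \sigma=\frac1{\eps^2}\iint\frac{|J|^2}{Tf}\dd v\dd q .
\end{equation}

\section{Proof of the Main Theorem \ref{thm:main}}

Throughout this section $m=1$, and the position is denoted by $x$. The two parts rest on different ideas.
\begin{itemize}
\item In dimension one, we label a speed by the flux of faster particles. This variant of the von Mises coordinates of boundary layer theory removes the force from the equations. We then read an effective temperature from the velocity profile. It cannot pass between $T_c$ and $T_h$ without dissipation.
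\item In higher dimension, we integrate the pressure equation \eqref{eq:pressure} over the transverse directions. This gives an ordinary differential equation, whose solution we control on two barriers of very different widths.
\end{itemize}

\subsection{Dimension one: flux coordinates}
In Subsections 4.1 to 4.3, constants depend only on $T_c$ and $T_h$. We shall prove the following.

\begin{proposition}\label{prop:gap}
Let $T$ and $F$ be smooth on a circle, and let $I=\{T_c<T<T_h\}$. Then
\[
 |\Wc|\le C\,\Sigma,\qquad \Sigma:=\sigma+\int_I\big\langle|v|+v^2\big\rangle\dd x .
\]
\end{proposition}

This implies Theorem \ref{thm:main}(i). Indeed, by approximating $H$ with finite unions of arcs, we find smooth coefficients as in Proposition \ref{prop:unique}(b) for which $|I|\to0$. In the limit we get $|\Wc|\le C\sigma$, and the bound on $\eta$ follows from \eqref{eq:second}.

From now on the coefficients are smooth, and so is $f$. By \eqref{eq:fisher},
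\[
 \sigma=\int\delta(x)\dd x,\qquad \delta(x):=\int\frac{J^2}{Tf}\dd v .
\]
In particular $J$ is integrable. For a kinetic energy $E\ge0$, let $u=\sqrt{2E}$ and
\[
 f_\pm=f(x,\pm u),\qquad J_\pm=J(x,\pm u)=\pm u\,(T\partial_Ef_\pm+f_\pm),\qquad
 \Psi_\pm(x,E)=\int_E^\infty f_\pm\dd E' .
\]
Equation \eqref{eq:kramers} reads $\partial_x(vf)+\partial_v(Ff-J)=0$. Integrating it over $\{\pm v>u\}$ gives
\begin{equation}\label{eq:Psi}
 \partial_x\Psi_\pm=Ff_\pm-J_\pm,\qquad\partial_E\Psi_\pm=-f_\pm .
\end{equation}
These identities hold in the sense of distributions, and then classically because their right-hand sides are continuous. Define
\[
 n=f_++f_-,\quad \alpha=\frac{J_+-J_-}{n},\quad \beta=\frac{J_++J_-}{n},\quad \omega=\frac{f_+-f_-}{n},\quad \psi=\Psi_+-\Psi_- .
\]

The function $s=\Psi_++\Psi_-$ decreases strictly in $E$, from $s_0(x)=\langle|v|\rangle$ to $0$. We use $(x,s)$ as coordinates on $\Omega=\{0<s<s_0(x)\}$, so that $\dd s=-n\dd E$. From here on, $\partial_x$ is taken at fixed $s$. By \eqref{eq:Psi},
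\begin{equation}\label{eq:mises}
 \partial_sE=-\frac1n,\qquad\partial_xE=F-\beta,\qquad
 \partial_x\psi=n\,(\omega\beta-\alpha),\qquad \alpha=u\,(1-T\partial_sn).
\end{equation}
The force appears only in $\partial_xE$, and it cancels in differences of energies. Note that $|\psi|\le s$. On the curve $s=s_0(x)$, the function $\psi$ equals the current $j$, which is constant. Since $\af=-\int vJ\dd v$, we also have
\begin{equation}\label{eq:power}
 \Wc=-\iint_\Omega\alpha\dd s\dd x .
\end{equation}

\subsection{Dimension one: what the dissipation controls}
For a Maxwellian profile at temperature $T$, one has $n=s/T$. The deviation is measured by
\[
 h(x,s):=\frac1s\int_0^s\frac{|\alpha|}{u}\dd s' .
\]
Indeed, $n\to0$ as $s\to0$, so the last identity in \eqref{eq:mises} gives
\begin{equation}\label{eq:h}
 \Big|\frac{Tn(x,s')}{s'}-1\Big|\le2h(x,s)\qquad\text{for }s/2\le s'\le s .
\end{equation}

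\begin{lemma}\label{lem:diss}
For every $x$ with $\delta(x)<\infty$,
\[
 \int_0^{s_0}\Big(\frac{\alpha^2+\beta^2}{u}+uh^2+u\omega^2+\min(1,h^2)\Big)\dd s\le C\delta .
\]
\end{lemma}

\begin{proof}
We treat the four terms in order. First,
\[
 T\delta=\int_0^\infty\Big(\frac{J_+^2}{f_+}+\frac{J_-^2}{f_-}\Big)\frac{\dd E}{u}
 \ge\int_0^\infty\frac{(|J_+|+|J_-|)^2}{n}\frac{\dd E}{u}
 \ge\int_0^{s_0}\frac{\max(\alpha^2,\beta^2)}{u}\dd s .
\]

Second, $u$ decreases in $s$, so $\sqrt u\,h\le s^{-1}\int_0^s|\alpha|u^{-1/2}\dd s'$. Hardy's inequality gives $\int uh^2\dd s\le4T\delta$.

Third, let $o(v)=\sqrt{f(x,v)}-\sqrt{f(x,-v)}$ and $D=2T\partial_v+v$. Since $D\sqrt f=J/\sqrt f$, we have $\|Do\|^2\le4T\delta$ in $L^2(\R)$. The harmonic oscillator $D^*D=-4T^2\partial_v^2+v^2-2T$ is at least $4T$ on odd functions. Therefore
\[
 \int_0^{s_0}u\omega^2\dd s=\int_0^\infty u^2\frac{(f_+-f_-)^2}{n}\dd u
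 \le\|vo\|^2\le\|Do\|^2+2T\|o\|^2\le6T\delta .
\]

For the fourth term, integrate $J$ against $\max(-1,\min(v,1))$. This gives
\[
 T\int_{|v|\le1}f\dd v\le s_0+\sqrt{T\rho\delta}.
\]
As $\int_{|v|>1}f\dd v\le s_0$, it follows that $\rho\le C_1(s_0+\delta)$. Put $u_*=1/(4C_1)$. The set $\{u>u_*\}$ is covered by the second term. The set $\{u\le u_*\}$ is an interval $[s_*,s_0)$ of length at most $u_*\rho$. If $\rho\le2C_1\delta$, we are done. Otherwise $s_0\ge2u_*\rho$, and so $s_*\ge u_*\rho$. Since $\int_0^{s_0}\dd s/u=\rho$, the Cauchy--Schwarz inequality gives $h^2\le T\delta\rho/s_*^2\le C\delta/\rho$ on this interval. Integrating over it concludes the proof.
\end{proof}

\subsection{Dimension one: the effective temperature}
Fix a smooth non-decreasing function $\Gamma:\R\to[T_c,T_h]$, equal to $T_c$ on a neighborhood of $(-\infty,T_c]$ and to $T_h$ on a neighborhood of $[T_h,\infty)$. On $\Omega$, define
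\[
 \vartheta(x,s)=\frac{E(x,s/2)-E(x,s)}{\log2}=\frac1{\log2}\int_{s/2}^s\frac{\dd s'}{n},\qquad\tau=\Gamma(\vartheta).
\]
Let $\Bc=\{(x,s)\in\Omega: h>c_0\text{ or }x\in I\}$. Outside $\Bc$, the temperature $T$ is $T_c$ or $T_h$, and $|T/\vartheta-1|\le2c_0$ by \eqref{eq:h}. So we can fix $c_0>0$ such that
\begin{equation}\label{eq:good}
 \tau=T\quad\text{and}\quad\Gamma'(\vartheta)=0\qquad\text{outside }\Bc .
\end{equation}
By Lemma \ref{lem:diss}, and since $\int_0^{s_0}(1+u)\dd s=\langle|v|+v^2\rangle$,
\begin{equation}\label{eq:bad}
 \iint_\Bc(1+u)\dd s\dd x\le C\Sigma .
\end{equation}

\begin{lemma}\label{lem:tau}
We have $\iint_\Omega|\partial_x\tau|\dd s\dd x\le C\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:mises},
\[
 \partial_x\tau=\Gamma'(\vartheta)\,\frac{\beta(x,s)-\beta(x,s/2)}{\log2}.
\]
Where $\Gamma'(\vartheta)\ne0$, we are in $\Bc$ and $\vartheta\le T_h$, so that $u(x,s/2)\le u(x,s)+C$. We use $|\beta|\le\beta^2/u+u$ at both points and obtain
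\[
 |\partial_x\tau|\le C\Big(\frac{\beta^2}{u}(x,s)+\frac{\beta^2}{u}(x,s/2)+\big(1+u(x,s)\big)\one_\Bc\Big).
\]
Now apply Lemma \ref{lem:diss} and \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
The third identity in \eqref{eq:mises} can be written as
\begin{equation}\label{eq:split}
 -\alpha=\frac\tau s\,\partial_x\psi+\Big(\frac{\tau n}{s}-1\Big)\alpha-\frac{\tau n}{s}\,\omega\beta .
\end{equation}
By \eqref{eq:h}, \eqref{eq:good} and $|\omega|\le1$,
\[
 \Big|\frac{\tau n}{s}-1\Big|\le C(h+\one_\Bc),\qquad\Big|\frac{\tau n}{s}\,\omega\Big|\le C(|\omega|+h).
\]
The last two terms of \eqref{eq:split} are thus bounded by
\[
 C\Big(\frac{\alpha^2+\beta^2}{u}+u\,(h^2+\omega^2+\one_\Bc)\Big),
\]
whose integral over $\Omega$ is at most $C\Sigma$. Since $\alpha$ is integrable, so is the first term, and we may integrate it in $x$ first.

Fix $s$ and let $\Omega_s=\{x:s_0(x)>s\}$. If $\Omega_s$ is the whole circle, then $\int\tau\,\partial_x\psi=-\int\psi\,\partial_x\tau$. Otherwise $\Omega_s$ is a countable union of open arcs. At the endpoints of each arc we have $s_0=s$, so $\psi=j$ there and $|j|\le s$. On such an arc, $\int\tau\,\partial_x\psi=-\int(\psi-j)\,\partial_x\tau$. In both cases, $|\psi|\le s$ gives
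\[
 \Big|\int_{\Omega_s}\frac\tau s\,\partial_x\psi\dd x\Big|\le2\int_{\Omega_s}|\partial_x\tau|\dd x .
\]
We integrate in $s$, and conclude with Lemma \ref{lem:tau} and \eqref{eq:power}.
\end{proof}

\subsection{Higher dimensions: a narrow barrier and a wide barrier}
The construction has four parameters, chosen in the following order: a slope $s\in(0,1]$ and a number $A>0$, both depending only on $d,T_c,T_h$; a large width $L$; and a length $R$, which is large depending on $L$. The constants $C$, and those implied by $\asymp$, may depend on $s$ but not on $A,L,R$. The constants $C_L$ may depend on everything except $R$. Put
\[
 E_h=T_h(\log L-A),\qquad E_c=T_c(\log L+A).
\]

One period in $x_1$ starts at $0$ and consists of the six intervals below. The table defines $T$ and two continuous piecewise affine functions $V_0$ and $\chi$ of $x_1$, with $V_0(0)=0$.
\[
\begin{array}{c|ccc|ccc}
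\text{length}&R&L&R+E_h/s&R&L&R-E_c/s\\\hline
V_0'&-s&0&s&-s&0&s\\
\chi&1&1\to0&0&0&0\to1&1\\
T&T_h&T_h&T_h&T_c&T_c&T_c
\end{array}
\]
The period is $L$ in $x_2$, and $1$ in the remaining directions. Let
\[
 r=\dist(x_2,L\Z),\qquad V=V_0(x_1)+\chi(x_1)\,r,\qquad F=-\nabla V .
\]
The function $V$ increases by $E_h-E_c$ over a period in $x_1$, so this defines an engine. Since $|F|\le2$, Section \ref{sec:clock} applies with $\Lambda=2$.

We call the two intervals of length $L$ the \emph{wells}. They are separated by two \emph{barriers}, whose tops are the junctions $x_1=0$ and $x_1=z_1$, where $V_0(z_1)=E_h$. On the first barrier the particle is confined near $r=0$. On the second it can use the full width $L$.

\medskip

{\bf Step 1: The current across a barrier.} Let $\bar P(y_1)$ and $\bar b(y_1)\bar P(y_1)$ be the integrals of $P$ and $b_1P$ over the transverse variables. Let $\jb$ be the flux of $j$ through a section $\{x_1=\text{const}\}$. By \eqref{eq:pressure}, the function $\bar b\bar P-\bar P'$ is constant. Its integral over a period is $\int F_1\rho$, which equals $\int j_1$ by \eqref{eq:kramers}. Hence
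\[
 \bar P'=\bar b\bar P-\jb .
\]

Consider the barrier with top $z\in\{0,z_1\}$. Both $F_1$ and $T$ are constant on each of its two slopes. So \eqref{eq:upper} gives $|b_1-F_1/T|\le Ce^{-\varrho}$ there, where $\varrho$ is the distance from $y_1$ to the top and the two ends of the barrier. It follows that
\[
 \Pi_z(y_1):=\bar P(y_1)\exp\Big(-\int_z^{y_1}\bar b\Big)\asymp\bar P(y_1)\,e^{-s|y_1-z|/T}.
\]
Moreover $\Pi_z'=-\jb\exp(-\int_z^{y_1}\bar b)$. So $\Pi_z$ is monotone, and its values $\Pi_z^-$ and $\Pi_z^+$ at the left and right ends of the barrier satisfy
\begin{equation}\label{eq:ohm}
 \Pi_z^--\Pi_z^+=\mathcal R_z\,\jb,\qquad\mathcal R_z\asymp1 .
\end{equation}

\medskip

{\bf Step 2: Equilibrium in the wells.} We claim that, for fixed $L$ and large $R$,
\begin{equation}\label{eq:wells}
 \Pi_{z_1}^-\asymp e^A\,\Pi_0^+,\qquad\Pi_0^-\asymp e^A\,\Pi_{z_1}^+ .
\end{equation}
Consider one well, at temperature $T_*$. Multiply $f$ by a constant so that $\bar P=1$ at its left end. By \eqref{eq:Pharnack}, the values of the functions $\Pi_z$ at the two ends of the well are at most $C_Le^{-sR/T_*}$. Apply \eqref{eq:ohm} to the barrier on the right of the well if $\jb\ge0$, and to the barrier on its left otherwise. As $\Pi_z>0$, this gives $|\jb|\le C_Le^{-sR/T_*}$. Hence $\Pi_z\le C_Le^{-sR/T_*}$ on both barriers. In the slab at temperature $T_*$, we obtain
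\[
 P(y)\le C_L\bar P(y_1)\le C_L\exp\big(-s\dist(y_1,\text{well})/T_*\big).
\]

Translate the well to the origin and let $R\to\infty$. By \eqref{eq:upper} and compactness, every subsequence has a further subsequence which converges to a positive solution on an infinite cylinder, with constant temperature $T_*$ and a confining potential. The pressures converge as well, and the limit decays exponentially in $x_1$ and $v$. By Proposition \ref{prop:unique}(a), it is a multiple of the Gibbs density $e^{-(V+|v|^2/2)/T_*}$, where $V$ is now normalized in the well.

Since $|\nabla V|\le2$, the pressure of this density is $\asymp e^{-V/T_*}$. Also $\int_0^Le^{-r/T_*}\dd x_2\asymp1$. So, for large $R$, the value of $\bar P$ at the end of the well where $\chi=0$ is $\asymp L$ times its value at the end where $\chi=1$. Therefore
\[
 \Pi_{z_1}^-/\Pi_0^+\asymp Le^{-E_h/T_h}=e^A,\qquad\Pi_0^-/\Pi_{z_1}^+\asymp L^{-1}e^{E_c/T_c}=e^A,
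\]
which is \eqref{eq:wells}.

Fix $A$ so that both ratios are at least $2$. Adding the two equations \eqref{eq:ohm} gives
\[
 (\mathcal R_0+\mathcal R_{z_1})\,\jb\ge\tfrac12\big(\Pi_0^-+\Pi_{z_1}^-\big).
\]
So $\jb>0$, and $\Pi_z\le C\jb$ on both barriers. With \eqref{eq:Pharnack} in the wells, this gives
\begin{equation}\label{eq:Pbar}
 \bar P(y_1)\le C\jb\,e^{s|y_1-z|/T_c}\ \text{ on the barrier with top }z,\qquad\sup\bar P\le C_L\,\jb\,e^{sR/T_c}.
\end{equation}

\medskip

{\bf Step 3: Confinement at the narrow junction.} We show that, for large $R$,
\begin{equation}\label{eq:confined}
 \int_{\{x_1=0\}}rP\le C\jb .
\end{equation}
Let $B=2/T_c$, so that $|b|\le B$. Where $\chi=1$ we have $F_2=-\partial_2r$. By \eqref{eq:upper}, there is $M\ge1$ such that
\[
 b_2\,\partial_2r\le-\frac1{2T_h}\qquad\text{if }|y_1|\le R/2\text{ and }M\le r\le L/2-M .
\]
Define $\zeta$ on $[0,L/2]$ by $\zeta(0)=0$ and
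\[
 \zeta'(r)=\min\Big(r,\ 1,\ \frac{e^{B(L/2-r)}-1}{e^{BM}-1}\Big).
\]
Then $\zeta(r)$ is a $C^{1,1}$ function of $y_2$, and $\zeta(r)\ge r-M-1$. For $r>L/2-M$ we have $\zeta''+B\zeta'=-B/(e^{BM}-1)$. So there is $\kappa>0$ such that
\[
 (\Delta+b\cdot\nabla)\,\zeta(r)\le-2\kappa\qquad\text{if }|y_1|\le R/2\text{ and }r\ge M .
\]
Let $\lambda>0$ solve $\lambda^2+B\lambda=\kappa^2/2$. The numbers $M,\kappa,\lambda$ depend only on $d,T_c,T_h$, and we now fix the slope $s=\min(1,\lambda T_c/4)$.

Lift $y_1$ to $\R$ and put $\phi=\exp(\kappa\zeta(r)-\lambda[y_1])$. Then
\[
 (\Delta+b\cdot\nabla)\phi\le-\frac{\kappa^2}{2}\phi+\big(C+C_L\one_{\{|y_1|>R/2\}}\big)e^{-\lambda|y_1|}.
\]
By \eqref{eq:pressure}, the left-hand side has zero integral against $P$. So \eqref{eq:Pbar} gives
\[
 \int\phi P\le C\jb+C_L\,\jb\,e^{-\lambda R/4}\le C\jb
\]
for large $R$. Since $r\le C\phi$ for $|y_1|\le1$, the bound \eqref{eq:confined} follows from \eqref{eq:Pharnack}.

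\medskip

{\bf Step 4: The efficiency.} By \eqref{eq:balance}, $\af=\dv(k+Vj)$, and the field $k+Vj$ is continuous. Integrating over a period and over the hot slab gives
\[
 \Wc=(E_h-E_c)\,\jb,\qquad
 \Qc=E_h\,\jb+\int_{\{x_1=z_1\}}k_1-\int_{\{x_1=0\}}(k_1+rj_1).
\]
We have $|j|+|k|\le CP$ by \eqref{eq:upper}. So \eqref{eq:Pbar} and \eqref{eq:confined} give $\Qc\le(E_h+C)\jb$. For large $L$, we conclude that $\Wc>0$ and
\[
 \eta\ge\frac{E_h-E_c}{E_h+C}=\eta_C-O\Big(\frac1{\log L}\Big).
\]
Since $\eta\le\eta_C$ by \eqref{eq:second}, this proves Theorem \ref{thm:main}(ii).\qed

\section{The regime of small masses}\label{sec:small}

We now fix $T$ and $F$ on the unit torus $\T=\R^d/\Z^d$, with $|F|\le\Lambda$, and let $m\le1$ tend to zero. Constants depend only on $d,T_c,T_h,\Lambda$.

\medskip

{\bf The limiting objects:} Let $p$ be the positive continuous solution of
\begin{equation}\label{eq:p}
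 \Delta p=\dv(pF/T),\qquad\int_\T p/T=1,
\end{equation}
and put $j_0=pF/T-\nabla p$. These are the pressure and the current of the overdamped dynamics.

For $a,b\in[T_c,T_h]$, consider \eqref{eq:micro} with $\Phi=0$, with $\theta=a$ on $\{x_1<0\}$, and with $\theta=b$ on $\{x_1>0\}$. Let $G_{a,b}$ be its positive tempered solution with pressure one. The energy current through the interface is
\[
 K(a,b):=\frac12\int v_1|v|^2\,G_{a,b}(0,v)\dd v .
\]
We check below that $p$ and $G_{a,b}$ are well defined.

Finally, the roughness of a function at the scale $\eps=\sqrt m$ is measured by
\begin{equation}\label{eq:Em}
 \Ec_m(u):=\sum_{\xi\in2\pi\Z^d}\frac{|\xi|^2\,|\hat u(\xi)|^2}{1+m|\xi|^2}
 =\frac1{2m}\int_{\R^d}\|u(\cdot+\eps z)-u\|_2^2\;\mathcal G(z)\dd z,
\end{equation}
where $\mathcal G>0$ is the probability density with Fourier transform $1/(1+|\xi|^2)$.

\medskip

{\bf Results:} For $T\in BV$, let $\mathcal J_T$ be its jump set and $T^\pm$ its traces on the two sides.

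\begin{thm}[Entropy production]\label{thm:small}
\
\begin{enumerate}
\item[(i)] For all $m\le1$,
\[
 C^{-1}\Ec_m(T)-C\|F\|_2^2\le\sigma\le C\big(\Ec_m(T)+\|F\|_2^2\big).
\]
\item[(ii)] If $T\notin H^1$, then $\sigma\to\infty$. If $T\in H^1$, then
\[
 \lim_{m\to0}\sigma=\int_\T\frac{|j_0|^2}{p}+\frac{d+2}{6}\int_\T p\,\frac{|\nabla T|^2}{T^2}.
\]
\item[(iii)] If $T\in BV$, then
\[
 \lim_{m\to0}\sqrt m\,\sigma=\int_{\mathcal J_T}p\,K(T^-,T^+)\Big(\frac1{T^+}-\frac1{T^-}\Big)\dd\Hc^{d-1}.
\]
Moreover $C^{-1}\le K(a,b)/(a-b)\le C$ for $a\ne b$.
\end{enumerate}
\end{thm}

The formula in (ii) is the one of \cite{CBEA12}. What is new there is that it holds exactly on $H^1$.

\begin{corollary}[Heat leak]\label{cor:leak}
Consider an engine with $0<|H|<1$. As $m\to0$, we have $\Wc\to\ell\cdot\int j_0$ and
\[
 \sqrt m\,\Qc\longrightarrow K(T_h,T_c)\int_{\partial^*H}p\dd\Hc^{d-1}>0 .
\]
Here $\partial^*H$ is the reduced boundary, and the limit is $+\infty$ if $H$ has infinite perimeter. In particular $\eta=O(\sqrt m)$.
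\end{corollary}

For the last statement, let $d=1$ and let $T$ be piecewise constant, with finitely many jumps. Let $(q_t,v_t)$ be a stationary weak solution of \eqref{eq:sde} with marginal $f$. One is obtained as a weak limit from smooth coefficients, since the densities stay bounded. Let $S_t=-\int_0^t\dd Q_s/T(q_s)$ be the entropy released into the baths. Let $X$ be the stationary diffusion with generator $T\partial^2+F\partial$, and normalize its local times by
\[
 \int_0^t\phi(X_s)T(X_s)\dd s=\int_\T\phi(a)L_t^a\dd a .
\]

\begin{thm}[The leak as a local time]\label{thm:path}
As $m\to0$, we have the convergence in law, uniformly on compact time intervals,
\[
 \big(q_t,\ \sqrt m\,S_t\big)\Longrightarrow
 \Big(X_t,\ \sum_{a\in\mathcal J_T}K\big(T(a-),T(a+)\big)\Big(\frac1{T(a+)}-\frac1{T(a-)}\Big)L_t^a\Big).
\]
\end{thm}

\subsection{Limits at the two scales}
By \eqref{eq:pressure}, the function $P_\eps(y)=P(y/\eps)$ solves $\Delta P_\eps=\dv(b_\eps P_\eps)$ on the unit torus, with $|b_\eps|\le\Lambda/T_c$ and $T_c\le\int P_\eps\le T_h$. By the elliptic Harnack and H\"older estimates \cite[Theorems 8.20 and 8.24]{GT01}, the family $(P_\eps)$ is equicontinuous and lies between two positive constants. Proposition \ref{prop:bounds} then gives, uniformly in $m$,
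\begin{equation}\label{eq:uniform}
 f\le C_ne^{-n|v|},\qquad\rho\ge C^{-1}.
\end{equation}

The functions $P_\eps$ and $b_\eps P_\eps$ are the densities of the images of $Tf$ and $Ff$ under the map $(q,v)\mapsto q+\eps v$. So $P_\eps-T\rho$ and $b_\eps P_\eps-F\rho$ tend to zero weakly-$*$ in $L^\infty$. Every limit point of $P_\eps$ is therefore a positive solution of \eqref{eq:p}. There is only one: given two, the function $p_1-\min(p_1/p_2)\,p_2$ is a non-negative solution with a zero, and it vanishes by the Harnack inequality. Hence
\begin{equation}\label{eq:macro}
 P_\eps\to p\ \text{ uniformly},\qquad\rho\to p/T\ \text{ weakly-$*$}.
\end{equation}

Next, suppose that $T(q_0+\eps\,\cdot)\to\theta$ in $L^1_{\rm loc}(\R^d)$. By \eqref{eq:uniform}, \eqref{eq:macro} and compactness, the limit points of $f(q_0+\eps x,v)$ are tempered solutions of \eqref{eq:micro}, with $\Phi=0$ and with pressure $p(q_0)$. By Proposition \ref{prop:unique}(c), there is exactly one positive tempered solution $G_\theta$ with pressure one, and
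\begin{equation}\label{eq:blowup}
 f(q_0+\eps x,v)\to p(q_0)\,G_\theta(x,v)\qquad\text{locally uniformly}.
\end{equation}
Taking for $T$ a slab with two values, this constructs $G_{a,b}$. When $\theta$ is constant, $G_\theta$ is a Maxwellian.

\subsection{Proof of Theorem \ref{thm:small} and of its corollary}
Let $M_T[\phi]$ be the mean of a polynomial $\phi(v)$ under the centered Gaussian law with covariance $T\,\mathrm{Id}$. By the Hermite expansion, $\phi-M_T[\phi]=v\cdot\Theta-T\nabla_v\cdot\Theta$ for a vector field $\Theta$ which is polynomial in $v$ and $T$. So $\langle\phi\rangle-\rho M_T[\phi]=\int\Theta\cdot J\dd v$. The Cauchy--Schwarz inequality, \eqref{eq:fisher} and \eqref{eq:uniform} give
\begin{equation}\label{eq:closure}
 \big\|\langle\phi\rangle-\rho M_T[\phi]\big\|_2\le C_\phi\,\eps\sqrt\sigma .
\end{equation}
In particular, with \eqref{eq:balance},
\begin{equation}\label{eq:currents}
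 \|j\|_2+\|k\|_2+\eps\|\dv k\|_2\le C\sqrt\sigma,\qquad\sigma=\int_\T\frac{F\cdot j-\dv k}{T}.
\end{equation}
Integrating \eqref{eq:kramers} against $v$ and $v|v|^2$ gives two more moment equations:
\begin{equation}\label{eq:moments}
\begin{aligned}
 \dv\langle v\otimes v\rangle&=F\rho-j,\\
 \dv\langle|v|^2v\otimes v\rangle&=\big\langle|v|^2F+2(F\cdot v)v\big\rangle+2(d+2)Tj-6k .
\end{aligned}
\end{equation}
Recall that $M_T[v\otimes v]=T\,\mathrm{Id}$ and $M_T[|v|^2v\otimes v]=(d+2)T^2\,\mathrm{Id}$.

\medskip

{\bf Proof of (i).} By Parseval's identity,
\[
 \Big|\int u\dv k\Big|^2\le\Ec_m(u)\,\big(\|k\|_2^2+m\|\dv k\|_2^2\big).
\]
The second expression in \eqref{eq:Em} shows that $\Ec_m(1/T)\le C\Ec_m(T)$. So \eqref{eq:currents} gives $\sigma\le C\sqrt\sigma\,(\|F\|_2+\Ec_m(T)^{1/2})$, which is the upper bound.

If $\nabla u=w+\dv w'$ for a vector field $w$ and a matrix field $w'$, then $\Ec_m(u)\le2\|w\|_2^2+2m^{-1}\|w'\|_2^2$. Hence \eqref{eq:closure} and \eqref{eq:moments} yield
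\[
 \Ec_m(\rho T)+\Ec_m(\rho T^2)\le C\big(\sigma+\|F\|_2^2\big).
\]
By \eqref{eq:uniform}, $T=\rho T^2/(\rho T)$ is a Lipschitz function of the pair $(\rho T,\rho T^2)$. The second expression in \eqref{eq:Em} now gives the lower bound.

\medskip

{\bf Proof of (ii).} As $m\downarrow0$, $\Ec_m(T)$ increases to $\|\nabla T\|_2^2\in[0,\infty]$. This settles the case $T\notin H^1$. If $T\in H^1$, then $\sigma$ is bounded, and so are $j$ and $k$ in $L^2$. We pass to the limit in \eqref{eq:moments} with \eqref{eq:macro} and \eqref{eq:closure}. This identifies the weak limits
\[
 j\rightharpoonup j_0,\qquad k\rightharpoonup\frac{d+2}{2}\,Tj_0-\frac{d+2}{6}\,p\nabla T .
\]
Insert them in $\sigma=\int F\cdot j/T+\int k\cdot\nabla(1/T)$. Since $\dv j_0=0$, the field $j_0$ is orthogonal to $\nabla\log T$ and to $\nabla\log p$. With $F/T=j_0/p+\nabla\log p$, we obtain the stated formula.

\medskip

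{\bf Proof of (iii).} By (i) and dominated convergence in \eqref{eq:Em}, $m\sigma\to0$. So $\eps\|j\|_2\to0$. The field $\eps k=\frac12\langle v|v|^2\rangle$ is continuous, and it is bounded uniformly in $m$. We integrate by parts in \eqref{eq:currents}:
\[
 \eps\sigma=\int_\T\eps k\cdot\dd D(1/T)+o(1),
\]
where $D(1/T)$ is the gradient of $1/T$, a finite measure. We use the structure of this measure \cite[Lemma 3.76 and Theorem 3.78]{AFP00}. Almost every point for $|D(1/T)|$ is a point of approximate continuity or an approximate jump point. On $\mathcal J_T$ we have $D(1/T)=(1/T^+-1/T^-)\,\nu\,\Hc^{d-1}$, where the unit normal $\nu$ points to the side of $T^+$.

By \eqref{eq:blowup} and \eqref{eq:uniform}, $\eps k\to0$ at points of the first kind. At points of the second kind, $G_\theta$ is a rotation of $G_{T^-,T^+}$, so $\eps k\cdot\nu\to p\,K(T^-,T^+)$. Dominated convergence gives the limit.

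To estimate $K$, take $F=0$, with $T=a$ on $\{0<q_1<1/2\}$ and $T=b$ elsewhere. Then $p$ is a constant in $[T_c,T_h]$, and $\eps\sigma\to2pK(a,b)(a-b)/(ab)$. By \eqref{eq:Em},
\[
 \eps\,\Ec_m(T)\to(a-b)^2\int|z_1|\,\mathcal G(z)\dd z=(a-b)^2 .
\]
The bounds on $K$ follow from (i).\qed

\begin{proof}[Proof of Corollary \ref{cor:leak}]
By \eqref{eq:balance} and \eqref{eq:moments}, $\Wc=\ell\cdot\int j=\ell\cdot\int F\rho$. This converges to $\ell\cdot\int j_0$ by \eqref{eq:macro}. If $H$ has finite perimeter, use \eqref{eq:second} and (iii). Otherwise, let $\chi_\eps$ be a smooth mollifier at scale $\eps$. Since $\mathcal G$ is bounded below on the unit ball, \eqref{eq:Em} gives
\[
 \|\nabla(\one_H*\chi_\eps)\|_1\le C\eps\,\Ec_m(\one_H).
\]
The left-hand side tends to infinity, by lower semicontinuity of the total variation. We conclude with (i) and \eqref{eq:second}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:path}}
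Fix a time horizon $t_*$. It\^o's formula and \eqref{eq:uniform} give $\E\sup_{t\le t_*}v_t^8=O(\eps^{-2})$. So $\sup_{t\le t_*}\eps v_t^2\to0$ in probability.

Let $a$ be a jump point. Let $\theta$ be the step from $T(a-)$ to $T(a+)$, and $G=G_\theta$. Put $x_t=(q_t-a)/\eps$, where $q_t-a$ is taken in $[-\frac12,\frac12)$, and
\[
 \nu_t^a(\psi)=\frac1\eps\int_0^t\psi(x_s,v_s)\dd s .
\]

\begin{lemma}\label{lem:ergodic}
If $\int|\psi|e^{-|v|}<\infty$ and $\int\psi G=0$, then $\E|\nu_t^a(\psi)|\to0$.
\end{lemma}

\begin{proof}
Let $\mathsf E_\eps$ be arbitrary events. By \eqref{eq:uniform}, the measures $\E[\one_{\mathsf E_\eps}\nu_t^a]$ have densities at most $C_nte^{-n|v|}$. Let $w$ be a weak-$*$ limit point. For $\phi\in C_c^\infty(\R^2)$, It\^o's formula gives
\[
 \nu_t^a(\Ac\phi)=O(\eps)-\int_0^t\sqrt{2T(q_s)}\,\partial_v\phi(x_s,v_s)\dd W_s,
\]
and the martingale has variance $O(\eps)$. So $w$ solves \eqref{eq:micro} with $\Phi=0$, in the sense of distributions.

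In the scale $\xi=\int_0^x\theta$, the equation reads $v\partial_\xi w-\partial_v^2w=\partial_v(vw/\theta)$. The operator on the left commutes with mollification in $\xi$. Mollifying and using the local energy estimate, we get $\partial_vw\in L^2_{\rm loc}$. By Proposition \ref{prop:unique}(c), $w$ is a multiple of $G$. Hence $\E[\one_{\mathsf E_\eps}\nu_t^a(\psi)]\to0$. Apply this to the event $\{\nu_t^a(\psi)>0\}$ and to its complement.
\end{proof}

{\bf The local time.} The process $Y=q+\eps v$ satisfies $\dd Y=F(q)\dd t+\sqrt{2T(q)}\dd W$. So it is tight, and it is uniformly close to $q$. By \eqref{eq:uniform}, its marginals have bounded densities, and $\E|u(q_s)-u(Y_s)|\to0$ for every bounded Borel function $u$. Every limit therefore solves the martingale problem for $T\partial^2+F\partial$, with initial density $p/T$. This problem is well posed in dimension one, so $q\Rightarrow X$.

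Let $\chi\ge0$ be continuous, compactly supported and of integral one. Let $\chi_\delta$ be $\delta^{-1}\chi(\cdot/\delta)$, viewed on the circle, and put
\[
 N_t^\delta=\int_0^t\chi_\delta(Y_s-a)\,T(q_s)\dd s .
\]
For fixed $\delta$, the same argument gives $N^\delta\Rightarrow\int\chi_\delta(z-a)L^z\dd z$, jointly with $q$. To reach $\delta=\eps$, we combine a time change with the occupation formula, as is done for large noise limits of scalar diffusions in \cite[Section 3.4]{BCCNP}.

By the Dambis--Dubins--Schwarz Theorem, $Y_t=Z_{c(t)}$, where $c(t)=2\int_0^tT(q_s)\dd s\le2T_ht$ and $Z$ is a Brownian motion with a bounded adapted drift. If $l$ denotes the occupation density of $Z$, then
\[
 N_t^\delta=\frac12\int\chi_\delta(z-a)\,l^z_{c(t)}\dd z .
\]
By Girsanov's Theorem, the law of $Z$ on $[0,2T_ht_*]$ has a density with respect to Wiener measure which is bounded in $L^2$, uniformly in $\eps$. Brownian local time is jointly continuous \cite[Chapter VI]{RY99}. Hence $\sup_{t\le t_*}|N_t^\delta-N_t^\eps|\to0$ in probability as $\delta\to0$, uniformly in $\eps\le\delta$. This proves that $(q,N^\eps)\Rightarrow(X,L^a)$, jointly for all jump points.

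Let $\psi_0=\theta(x)\chi(x+v)$. With probability tending to one, $N^\eps=\nu^a(\psi_0)$ on $[0,t_*]$. Also $\int\psi_0G=1$, since $G$ has pressure one. Apply Lemma \ref{lem:ergodic} to $\psi-(\int\psi G)\psi_0$. Whenever $\int|\psi|e^{-|v|}<\infty$, we get
\begin{equation}\label{eq:ratio}
 \nu_t^a(\psi)-\Big(\int\psi G\Big)N_t^\eps\to0\qquad\text{in probability}.
\end{equation}
The convergence is uniform on $[0,t_*]$. Indeed, $\nu^a_t(\psi^\pm)$ is monotone in $t$, and the limit of $N^\eps$ is continuous.

\medskip

{\bf The entropy.} For each jump point $a$, choose a smooth function $u_a(x)$ equal to $1/\theta$ for $|x|\ge1$. Let $u(q)=u_a((q-a)/\eps)$ within distance $\eps$ of $a$, and $u=1/T$ elsewhere. By \eqref{eq:heat},
\[
 \dd S=-\dd\big(\tfrac12uv^2\big)+uF\dd q+\frac{u'v^3}{2\eps}\dd t-\Big(\frac1T-u\Big)\dd Q .
\]
Multiply by $\eps$. The first term is negligible because $\sup\eps v_t^2\to0$. The second is negligible because $\int uF\dd q$ is the increment of a uniformly Lipschitz function of the lifted position. The martingale part of the last term has variance $O(\eps)$. So, uniformly on $[0,t_*]$ and in probability,
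\[
 \eps S_t=\sum_a\nu_t^a(\psi_a)+o(1),\qquad\psi_a=\tfrac12u_a'v^3+\Big(\frac1\theta-u_a\Big)(v^2-\theta).
\]
The function $k_G(x)=\frac12\int v^3G\dd v$ is continuous and satisfies $k_G'=\int(\theta-v^2)G\dd v$. An integration by parts gives
\[
 \int\psi_aG=\int u_a'k_G-\int\Big(\frac1\theta-u_a\Big)k_G'=k_G(0)\Big(\frac1{T(a+)}-\frac1{T(a-)}\Big).
\]
Since $k_G(0)=K(T(a-),T(a+))$, the theorem follows from \eqref{eq:ratio}.\qed

\end{document}
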